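# Three cells per station: a short proof of the linear bound for SINR diagrams with interference cancellation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avin, Cohen, Haddad, Kantor, Lotker, Parter and Peleg proved that a uniform-power wireless network with successive interference cancellation has $O(n)$ reception cells in any dimension, provided $\beta^{1/\alpha}\ge 5$. We derive this from one observation: if a receiver hears three stations in a given order, the first two span the shortest side of their triangle. The proof needs only $\beta^{1/\alpha}\ge 1+\sqrt2$. It gives the exact maximum of $3n-2$ cells and an $O(dn^2)$-time description of the diagram. A separate short argument gives a linear bound for every fixed $\alpha>0$ and $\beta>1$.

## 1. Introduction

### The model

Let $S\subset\mathbb R^d$ be a set of $n\ge2$ stations, each transmitting with power 1. Fix a path-loss exponent $\alpha>0$, a threshold $\beta>1$ and a noise level $N\ge0$. Write $|xy|$ for Euclidean distance. The *compactness parameter* is $c=\beta^{1/\alpha}>1$.

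For $s\in T\subseteq S$, let $H(s\mid T)$ be the set of points $p\notin T\setminus\{s\}$ such that

$$
F(p):=N|ps|^\alpha+\sum_{t\in T\setminus\{s\}}\left(\frac{|ps|}{|pt|}\right)^{\alpha}\le\frac1\beta. \tag{1}
$$

Since $F=1/\mathrm{SINR}$, these are the points that decode $s$ when the stations of $T$ are present.

A receiver may cancel each signal it decodes and then continue. An *order* is a nonempty sequence $\sigma=(a_1,\dots,a_k)$ of distinct stations. Its region is

$$
H(\sigma)=\bigcap_{j=1}^k H\bigl(a_j\mid S\setminus\{a_1,\dots,a_{j-1}\}\bigr),
$$

and $\sigma$ is *feasible* if $H(\sigma)\neq\emptyset$. The *zone* of $s$ is the union of $H(\sigma)$ over all orders ending in $s$. Its connected components are the *cells* of $s$.

### Known results

The main result of Avin et al. [1] is that few of the exponentially many orders give cells. In the numbering of the arXiv version, they show the following.

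- Cells are convex, and each station has $O(n^{2d})$ of them (Lemmas 3.5 and 3.8).
- **If $c\ge5$, each station has $O(1)$ cells and the total is $O(n)$, in every dimension** (Lemma 3.9).
- A list of orders whose regions make up a given zone can be computed in time $O(n^{2d+1})$ (Theorem 4.1). Some listed regions may be empty.

The linear bound is the difficult part, and I know of no other proof or improvement of it. The proof in [1] first shows that a feasible order is determined by its first and last entries (Lemma 3.11). It then proves two exclusion statements for three-station networks (Lemma 3.13). Each of these three statements needs its own chain of estimates comparing two receivers. A case analysis over subnetworks finishes the proof (Lemma 3.14) and implicitly gives the constant 3.

For convexity without cancellation, [1] cites Avin et al. [2], who proved it for $\alpha=2$ in the plane using Sturm's theorem. Kantor, Lotker, Parter and Peleg [4] proved it for all $\alpha$ and $d$.

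### Results

**Theorem 1.**

**(a)** The cells of $s$ are exactly the regions of the feasible orders ending in $s$, one cell per order. They are convex.

**(b)** If $c\ge1+\sqrt2$, each station has at most three cells and the total is at most $3n-2$. This total is attained for all $n,d,N$ and all such $\alpha,\beta$.

**(c)** If $c\ge1+\sqrt2$, then in total time $O(dn^2)$ one can list, for every station, at most three orders whose regions make up its zone.

**(d)** For fixed $d$ and any $c>1$, each station has $O(n^{2d})$ cells. A structure of size $O(n^{2d+1})$ can be built in time $O(n^{2d+1})$. From it, $O(n^{2d})$ orders whose regions make up any given zone can be listed in time $O(n^{2d+1})$.

Running times are in the real RAM model. Theorem 1 contains all the results of [1] listed above. Their application to point location is not treated here.

The main contribution is the counting argument in Section 2. It replaces Lemmas 3.11–3.14 of [1] with one estimate, for one receiver, and an explicit formula for the stations cancelled before a given station. Section 3 proves convexity directly, so parts (a)–(c) rely on no cited result. The threshold $1+\sqrt2$, the exact total and part (c) are new. Part (d) uses the same arrangement argument as [1] and is included for completeness.

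The next result is also new. It is not needed for Theorem 1.

**Theorem 2.** For all $\alpha>0$ and $\beta>1$, each station has at most $C(\alpha,\beta)$ cells, where the constant does not depend on $n$, $d$ or $N$.

## 2. At most three feasible orders end in each station

Given an order $\sigma$, write $x\prec y$, read "$x$ precedes $y$", if $x$ is an entry of $\sigma$ and the station $y$ is either a later entry or not an entry. This relation is transitive. If $p\in H(\sigma)$, then keeping one term of (1) gives

$$
x\prec y\quad\Longrightarrow\quad |px|\le |py|/c\ \text{ and }\ |py|>0. \tag{2}
$$

The first inequality is strict if $x$ also precedes another station, because then either $p=x$ or a positive term was dropped.

**For the rest of this section, assume $c\ge1+\sqrt2$.** Equivalently, $1+1/c\le c-1$.

**Lemma 1.** If $x\prec y\prec z$ in a feasible order, then $|xy|<\min(|xz|,|yz|)$.

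*Proof.* Take $p$ in the region of the order and put $r=|py|$. By (2), $|px|<r/c$ and $|pz|\ge cr$. Hence

$$
|xy|<(1+1/c)\,r\le(c-1)\,r\le|pz|-r\le\min(|xz|,|yz|).\qquad\square
$$

For each station $y$, fix a nearest other station $u=u(y)$, and define

$$
P(y)=\{t\in S:\ |ut|<|uy|\}.
$$

This set is defined without reference to any receiver or order.

**Lemma 2.** If $y$ is an entry of a feasible order, other than the first, then the stations preceding $y$ are exactly those of $P(y)$.

*Proof.* Take some $x\prec y$. If $y\prec u$, Lemma 1 gives $|xy|<|uy|$, contrary to the choice of $u$. So $u\prec y$. Clearly $u\in P(y)$ and $y\notin P(y)$.

Let $t$ be any other station, and apply Lemma 1 to the triangle $tuy$. If $t\prec y$, then $y$ comes last of the three, so $|ut|<|uy|$. Otherwise $u\prec y\prec t$, so $|uy|<|ut|$. $\square$

**Corollary 3.** At most three feasible orders end in a given station $s$. There are at most $3n-2$ feasible orders in all.

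*Proof.* One order is $(s)$. Suppose there is a longer feasible order ending in $s$, with first two entries $a,b$ (possibly $b=s$). By Lemma 2, $P(b)=\{a\}$.

Again by Lemma 2, every feasible order of length at least two ending in $s$ has entry set $P(s)\cup\{s\}$, and each entry $y$ other than the first is in position $|P(y)|+1$. So such an order is determined by its first entry. It contains $b$, and $P(b)=\{a\}$, so its first entry is $b$ or $a$. This gives at most two orders besides $(s)$.

If $s$ belongs to a closest pair of $S$, then $P(s)=\{u(s)\}$, so only $(s)$ and $(u(s),s)$ are possible. At least two stations belong to a closest pair, which gives $3n-2$. $\square$

## 3. Each feasible order gives one cell

This section applies to every $c>1$.

**Lemma 4.** The set $H(s\mid T)$ is closed and convex.

*Proof.* The function $F$ is continuous off $T\setminus\{s\}$, tends to infinity at those stations, and vanishes at $s$. So the set is closed and contains a neighbourhood of $s$. By taking limits, it suffices to show that it contains every convex combination $p=\lambda_0p_0+\lambda_1p_1$ of two of its points $p_0,p_1\ne s$. Put

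$$
Q(x)=\lambda_0|p_0x|^2+\lambda_1|p_1x|^2=|px|^2+\lambda_0\lambda_1|p_0p_1|^2.
$$

Let $t\in T\setminus\{s\}$. Both $p_i$ are closer to $s$ than to $t$, so $Q(s)<Q(t)$. Subtracting $\lambda_0\lambda_1|p_0p_1|^2$ from these two numbers gives

$$
|ps|<|pt|,\qquad |ps|^2\le Q(s),\qquad \frac{|ps|^2}{|pt|^2}\le\frac{Q(s)}{Q(t)}.
$$

The weights $\theta_i=\lambda_i|p_is|^2/Q(s)$ sum to 1 and satisfy

$$
\frac1{Q(s)}=\sum_i\theta_i\frac1{|p_is|^2},\qquad
\frac{Q(t)}{Q(s)}=\sum_i\theta_i\frac{|p_it|^2}{|p_is|^2}.
$$

The function $x\mapsto x^{-\alpha/2}$ is convex on $(0,\infty)$, so

$$
F(p)\le N\left(\frac1{Q(s)}\right)^{-\alpha/2}+\sum_{t\in T\setminus\{s\}}\left(\frac{Q(t)}{Q(s)}\right)^{-\alpha/2}
\le\theta_0F(p_0)+\theta_1F(p_1)\le\frac1\beta.\qquad\square
$$

The quantity $Q(x)$ is the squared distance from $x$ to the point above $p$ on the semicircle over $p_0p_1$ in $\mathbb R^{d+1}$. The calculation is therefore closely related to the hyperbolic convexity found by Kantor, Lotker, Parter and Peleg [3].

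**Proof of Theorem 1(a).** By Lemma 4, each $H(\sigma)$ is closed and convex. By (2), a receiver can decode only the unique nearest uncancelled station. Hence distinct orders ending in $s$ have disjoint regions. Finitely many disjoint, nonempty, closed, connected sets are the components of their union. $\square$

We count the location of a station as a point that decodes it. Deleting these locations would at most double the number of cells, since each convex set $H(\sigma)$ contains no station other than the first entry of $\sigma$.

**Proof of Theorem 1(b).** The upper bounds follow from part (a) and Corollary 3.

For tightness we use an exponential chain, as in the motivating example of [1]. Place $s_j$ at coordinate $\varepsilon M^j$ on a line, for $1\le j\le n$. Consider the order $(s_1,s_2,s_3,\dots,s_n)$ at $p=s_1$, and the order $(s_2,s_1,s_3,\dots,s_n)$ at $p=s_2$. In both cases, every ratio $|px|/|pt|$ with $x\prec t$ tends to 0 as $M\to\infty$.

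Choose $M$ large, and then $\varepsilon$ small enough to control the noise terms in (1). Both orders are then feasible. Their $2n$ nonempty prefixes, together with $(s_3),\dots,(s_n)$, are $3n-2$ distinct feasible orders. $\square$

This completes the proof of the tight linear bound.

## 4. Describing the diagram

**Proof of Theorem 1(c).** Compute all $u(y)$ and $P(y)$ directly, in time $O(dn^2)$.

Consider a feasible order $(a_1,\dots,a_k)$ with $k\ge2$. By Lemma 1, $a_1$ and $a_2$ are each other's unique nearest stations, so $P(a_1)=\{a_2\}$. Together with Lemma 2, this shows that the numbers $|P(a_j)|$ are $1,1,2,\dots,k-1$.

For each $s$, sort $P(s)\cup\{s\}$ by the key $|P(\cdot)|$, using counting sort in time $O(n)$. If the keys have the pattern above, there are exactly two sorted sequences, and we output those that end in $s$. In every case we also output $(s)$. The list contains every feasible order ending in $s$. $\square$

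**Proof of Theorem 1(d).** We use a textbook fact [5, 6]. For fixed $d$, an arrangement of $m$ hyperplanes in $\mathbb R^d$ has $O(m^d)$ faces. It can be built, with its incidences, in time $O(m^d)$ for $d\ge2$ and $O(m\log m)$ for $d=1$.

Build the arrangement of the at most $\binom n2$ bisectors of pairs of stations. In each of its $O(n^{2d})$ open regions, the stations have a fixed ranking by distance. Find one ranking by sorting, and find the others by traversing adjacent regions. Crossing a hyperplane swaps exactly the pairs that it bisects, and these pairs are disjoint. So each further ranking costs $O(n)$ time and space.

Given $s$, cut every ranking just after $s$ and remove duplicates by radix sort, in time $O(n^{2d+1})$. For stations in general position, this is the list called $\mathcal{NCO}$ in [1]. It contains every feasible order $\sigma$ ending in $s$. Indeed, at $p\in H(\sigma)$ we have $|px|<|py|$ whenever $x\prec y$, and these inequalities persist at a nearby point lying on no bisector. The bound on the number of cells follows from part (a). $\square$

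## 5. A linear bound without compactness

We prove Theorem 2 with

$$
K=\frac{2c}{c-1},\qquad m=2+\lfloor K^{3\alpha}/\beta\rfloor,\qquad C(\alpha,\beta)=6\cdot m!.
$$

By Theorem 1(a), it suffices to count feasible orders ending in $s$. If $x\prec t$ in an order whose region contains $q$, then (2) and the triangle inequality give

$$
\frac2K\,|qt|\le|xt|\le2\,|qt|. \tag{3}
$$

We may assume that some feasible order $\sigma$ of length at least two ends in $s$. Fix one, let $a,b$ be its first two entries, and take $p\in H(\sigma)$. Define

$$
X=\{y\in S\setminus\{a\}: |ay|\le K^2|ab|\},\qquad
Y=\{y\in S: |as|/K\le|ay|\le K|as|\}.
$$

**Both sets have at most $m-1$ elements.** For every station $y\ne a$, (3) gives $|ay|/2\le|py|\le K|ay|/2$. Therefore

$$
|pb|\le|py|\le K^3|pb|\quad(y\in X),\qquad
\frac{|as|}{2K}\le|py|\le\frac{K^2|as|}{2}\quad(y\in Y).
$$

So within either set, distances from $p$ differ by a factor of at most $K^3$. Each set contains an entry of $\sigma$, since $b\in X$ and $s\in Y$. When $p$ first decodes a member of the set, every other member contributes at least $K^{-3\alpha}$ to the sum in (1). Hence there are at most $K^{3\alpha}/\beta$ other members.

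Now let $\tau$ be any feasible order ending in $s$, and take $q\in H(\tau)$. From here on, $\prec$ refers to $\tau$.

**Case 1: $a$ is not an entry of $\tau$.** By (3), every entry $y$, including $s$, satisfies $(2/K)|qa|\le|ay|\le2|qa|$. So all entries of $\tau$ lie in $Y$.

**Case 2: $a$ is an entry of $\tau$.** Either $a\prec b$ or $b\prec a$. In both cases, (2) and (3) give $|qa|\le K|ab|/2$. An entry $y\notin X\cup\{a\}$ therefore has $|ay|>2K|qa|$, and so $(c-1)|ay|>(c+1)|qa|$. For every $t$ with $y\prec t$, it follows that

$$
|at|\ge c\,|qy|-|qa|\ge c\,|ay|-(c+1)|qa|>|ay|.
$$

Thus $y$ is the unique uncancelled station nearest to $a$, and all later entries also lie outside $X\cup\{a\}$. In other words, once $\tau$ leaves $X\cup\{a\}$, it lists the remaining stations by increasing distance from $a$ until it reaches $s$. So $\tau$ is determined by its longest prefix inside $X\cup\{a\}$.

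In each case, $\tau$ is determined by a sequence of distinct elements from a fixed set of size at most $m$. Such a set has at most $e\cdot m!$ sequences of this kind. Hence at most $2e\cdot m!<6\cdot m!$ feasible orders end in $s$. $\square$
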